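# The square-lattice Hubbard model as a universal quantum simulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulators are usually presented as machines of special purpose, with the two-dimensional Fermi–Hubbard model as their leading target. We prove that this model is already a universal quantum computer. The Hamiltonian is translation invariant and time independent, and the circuit is stored only in an initial Slater determinant. On diagonally wrapped square lattices of any even circumference and polynomial length, the dynamics is BQP-complete for every fixed interaction $U\neq0$. On tori of fixed aspect ratio, one initial state runs the circuit for all $U$ outside a set of arbitrarily small weight. The proof uses electrons in zero-energy orbitals as static hardware and slow electrons as a program.

---

In their essay on the third quantum revolution, Celi, Sanpera, Ahufinger and Lewenstein [1] distinguish quantum simulators from universal quantum computers. Their working definition asks that a simulated model be relevant, controllable and classically intractable. The square-lattice Hubbard model is their central example, and they attribute its difficulty to the system sizes involved.

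Here we turn the intractability requirement into a theorem for this model. An efficient classical algorithm for its dynamics would simulate every quantum computer. No local fields, tailored couplings, circuit-shaped graph or external drive are needed.

## I. Hubbard simulators from a historical computational perspective

Earlier universality results rely on at least one engineered ingredient.

- *Designed graphs.* Childs, Gosset and Webb [2] computed with wave packets of interacting particles. Bao, Hayden, Salton and Thomas [3] extended this to the Fermi–Hubbard model. In both works the circuit is drawn into a planar graph. Reference [3] is the closest predecessor of our theorem.

- *Designed interactions.* Translation-invariant Hamiltonians can be universal when their local terms are built for the purpose [4,5].

- *Designed impurities.* Arunachalam et al. [6] proved BQP-completeness for a special interaction on 24 modes, programmed by a stream of fermions in a Slater determinant. We borrow the idea of such a stream. Related hardness for the Anderson model stores the circuit in the bath frequencies [7].

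- *Time-dependent control.* Fermions in optical superlattices become universal under global pulse sequences [8,9].

Several other ingredients are known. The static diagonal orbitals appear in Ref. [10]. Gates produced by reflecting electrons from localized spins were proposed, with externally supplied spins and barriers, in Refs. [11,12]. Total reflection at low velocity is familiar from confined gases [13]. Our contribution is to build a complete computer from the electrons of the uniform model and to control all errors. To our knowledge, universality of the Hubbard model on a uniform lattice has not been shown before.

## II. Universal quantum simulators

For even $W$ and $\Lambda$, take $\mathbb Z^2$ modulo the periods $(W,W)$ and $(\Lambda/2,-\Lambda/2)$. This torus has $\Lambda$ diagonals, labelled by $x=r_1-r_2$, each with $W$ sites. The Hamiltonian is

$$H=-\sum_{\langle r,r'\rangle,\sigma}\big(c^\dagger_{r\sigma}c_{r'\sigma}+\text{h.c.}\big)+UD,\qquad D=\sum_r n_{r\uparrow}n_{r\downarrow}.$$

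Let $\mathcal P_U$ be the probability of finding a $\downarrow$ electron on a designated diagonal at time $T$.

Our circuits have $n$ qubits, input $|1\cdots1\rangle$, and $g\ge n$ gates from the universal set

$$e^{itX_i},\quad e^{it\Pi_i},\quad e^{it\Pi_i\Pi_j},\qquad \Pi=|1\rangle\langle1|,\quad 0\le t\le2\pi .$$

Let $p$ be the probability that the first qubit ends in $|1\rangle$.

**Theorem.** *Fix a circuit and $0<\varepsilon<1$.*

*(a) Let $U_0>0$, let $W\ge2$ be even, and let $\Lambda\ge\mathrm{poly}(g,1/\varepsilon,1/U_0,W)$ be even. A classical polynomial-time algorithm produces a Slater determinant, a polynomial time $T$ and a diagonal such that, simultaneously for all $|U|\ge U_0$,*

$$|\mathcal P_U-p|\le\varepsilon,\qquad |W\langle n_{r\downarrow}(T)\rangle-p|\le\varepsilon$$

*for every site $r$ of that diagonal.*

*(b) Let $\Lambda=W\ge\mathrm{poly}(g,1/\varepsilon)$ be even. A randomized polynomial-time algorithm produces such data, independently of $U$, with*

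$$\mathbb E\int_{\mathbb R}|\mathcal P_U-p|^2\,\frac{dU}{\pi(1+U^2)}\le\varepsilon^2 .$$

In the computational problems below, the lattice size and $T$ are given in unary, and the orbitals are listed explicitly.

**Corollary.** *For every fixed rational $U\ne0$ and fixed even $W\ge2$, distinguishing $W\langle n_{r\downarrow}(T)\rangle\ge2/3$ from $W\langle n_{r\downarrow}(T)\rangle\le1/3$ is BQP-complete. On the tori $\Lambda=W$, the same problem for $\mathcal P_U$, with $U$ restricted to any fixed open interval, is BQP-complete under randomized reductions.*

*Proof.* Slater determinants can be prepared, and Hubbard dynamics simulated, by polynomial quantum circuits [14]. Part (a) gives the first hardness claim. For the second, draw $U$ from the interval and apply Markov's inequality to (b). Polynomially many digits of $U$ and of the orbitals suffice, since $\|D\|T$ is polynomial. ∎

At $U=0$ the density is classically computable, so the first statement covers every coupling it could.

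We first construct a computer in a simple quantum walk, and then show that the Hubbard model performs that walk. Constants in $O(\cdot)$ and $\lesssim$ are absolute.

## III. A computer made of static spins

Place static spins $\tfrac12$ at some integer positions $\xi_j$. A mobile spin $\tfrac12$ lives on the edges between integers and moves left or right. In one step $\Omega$ it crosses an empty vertex freely. At vertex $\xi_j$ it is transmitted with the operator $1-P_j$ and reflected with $-P_j$, where $P_j$ projects the two spins onto their singlet.

**Proposition.** *In time $\mathrm{poly}(g,1/\varepsilon)$ one can construct the following objects, all of polynomial size:*

- *static positions, an integer $\xi_*$ to their right, and an integer $w$;*
- *normalized $\uparrow$ packets $\mathrm{in}_i$ (left-moving) and $\mathrm{out}_i$ (right-moving), supported in $[\xi_*,\xi_*+w]$, for $i=1,\dots,I$;*
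- *a product $\mathbf s_0$ of static $\uparrow$ and $\downarrow$ spins.*

*There are unit vectors $\mathbf s_1,\dots,\mathbf s_I$ with*

$$\sum_{i=1}^I\big\|\Omega^w(\mathrm{in}_i\otimes\mathbf s_{i-1})-\mathrm{out}_i\otimes\mathbf s_i\big\|\le\varepsilon ,$$

*and a designated spin is $\downarrow$ in $\mathbf s_I$ with probability within $\varepsilon$ of $p$.*

The rest of this section proves the proposition.

*Stationary waves.* On each edge write $u(\xi)=u_+e^{i\theta\xi}+u_-e^{-i\theta\xi}$. The two terms, evaluated at the midpoint, are the right- and left-moving amplitudes. Put $u'=\theta^{-1}du/d\xi$ and denote jumps by brackets. The vertex rule shows that $\Omega u=e^{-i\theta}u$ exactly when $u$ is continuous, $u'$ is continuous at empty vertices, and

$$P_ju(\xi_j)=0,\qquad [u']_{\xi_j}\in\operatorname{ran}P_j .$$

We use only $\theta\in(2\pi/Q)\mathbb Z$, with an integer $Q$ chosen below.

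*Clusters.* A cluster consists of $m$ static spins spaced by $Q$. Both $u$ and $u'$ recur after $Q$ free edges, so the cluster acts as one point with the conditions

$$u\in\mathrm{Sym},\qquad [u']\perp\mathrm{Sym}.\tag{1}$$

Here $\mathrm{Sym}=\bigcap_j\ker P_j$ is the symmetric subspace of these $m+1$ spins.

Indeed, addition of angular momenta shows that the nonzero eigenvalues of $\sum_jP_j$ are at least $1/2$. A jump $J\perp\mathrm{Sym}$ therefore splits into admissible jumps $P_j(\sum_lP_l)^{-1}J$, each of norm at most $2\|J\|$.

*Polarizers.* Consider a cluster of $M$ spins, all $\uparrow$. A wave whose mobile $\downarrow$ component vanishes there satisfies the first condition in (1). A jump in the derivative of that component has a relative projection of only $(M+1)^{-1/2}$ on $\mathrm{Sym}$.

For now we ignore this projection. The cluster then transmits $\uparrow$ freely and is a hard wall for $\downarrow$. We restore the omitted term below. A cluster of $M$ spins $\downarrow$ at the origin likewise serves as a mirror for $\uparrow$.

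*Qubits.* To the right of the mirror place $n$ cells. Each contains, in order, a polarizer, a single spin $A$, a cluster $B$ of $m$ spins, and another polarizer. The three separations all have the same phase $\varphi$, meaning that $\theta$ times the separation equals $\varphi$ modulo $2\pi$. Define three states of a cell:

- in $|1\rangle$, spin $A$ is $\downarrow$ and $B$ is fully $\uparrow$;
- in $|0\rangle$, spin $A$ is $\uparrow$ and $B$ has one symmetrically shared $\downarrow$;
- in $|*\rangle$, both are fully $\uparrow$.

The input $|1\cdots1\rangle$ is a product of static spins, and the output is read from $A_1$.

Within a cell, take $u=|\!\uparrow\rangle\psi+|\!\downarrow\rangle|*\rangle\chi$. Here $\psi$ takes values in the $n$-qubit space, and $\chi$ vanishes at and beyond the cell's two polarizers. With $\lambda=m^{-1/2}$, the matching conditions read

$$\chi(A)=\langle1|\psi(A),\qquad [\psi']_A=-|1\rangle[\chi']_A,$$
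$$\chi(B)=\lambda\langle0|\psi(B),\qquad [\psi']_B=-\lambda|0\rangle[\chi']_B .$$

Free propagation between the polarizers gives $[\chi']_A=\chi(B)/\sin\varphi-2\cot\varphi\,\chi(A)$, and the same with $A$ and $B$ exchanged. Hence

$$\begin{pmatrix}[\psi']_A\\ [\psi']_B\end{pmatrix}=
\begin{pmatrix}2\cot\varphi\;\Pi&-\dfrac{\lambda}{\sin\varphi}|1\rangle\langle0|\\[2mm]-\dfrac{\lambda}{\sin\varphi}|0\rangle\langle1|&2\lambda^2\cot\varphi\,(1-\Pi)\end{pmatrix}
\begin{pmatrix}\psi(A)\\ \psi(B)\end{pmatrix}.\tag{2}$$

Let $V$ collect these Hermitian blocks for all cells. On the $2n$ points $A_i,B_i$, define the vector $s(\xi)=\sin\theta\xi$ and the matrix

$$G(\xi,\xi')=\sin(\theta\min\{\xi,\xi'\})\cos(\theta\max\{\xi,\xi'\}).$$

The solution vanishing at the mirror is $\psi(\xi)=\sin(\theta\xi)\,\mathbf a-\sum_{\xi'}G(\xi,\xi')[\psi']_{\xi'}$, for a register vector $\mathbf a$. Beyond the last cell it equals $(\sin\theta\xi-R\cos\theta\xi)\mathbf a$, where

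$$R=s^{\mathsf T}V(1+GV)^{-1}s=R^\dagger .$$

Thus an incoming $\uparrow$ wave returns as $\uparrow$ and applies to the register the unitary

$$S=-\frac{1-iR}{1+iR}=-e^{-2iR}+O(\|R\|^3).\tag{3}$$

*Addressing.* Take $Q=Q_1Q_2$, with $Q_1$ a large power of two and $Q_2=28n^3+1$. Put

$$\nu_i=4n^3+2ni^2+i,\qquad 1\le i\le n.$$

The sum $\nu_i+\nu_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. It exceeds every $\nu_l$ and is less than $Q_2/2$.

Choose the position of $A_i$ congruent to $0$ modulo $Q_1$ and to $\nu_i$ modulo $Q_2$. Choose the separations inside cells congruent to $1$ modulo $Q_1$ and to $0$ modulo $Q_2$. For

$$\theta=\varphi+\omega,\qquad \varphi\in(2\pi/Q_1)\mathbb Z,\qquad \omega\in(2\pi/Q_2)\mathbb Z,$$

the separations have phase $\varphi$, and $A_i$ has phase $\theta_i=\nu_i\omega$. These two controls are independent.

Set $\gamma=2\tan(2\pi/Q_1)\ll1/n$ and $m=\lceil\gamma^{-6}\rceil$, so that $\lambda\le\gamma^3$. We use three values of $\varphi$ near $\pi/2$, for which $2\cot\varphi$ equals $0$ or $\pm\gamma$. Expanding (2) and (3) gives, up to overall signs,

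$$S_0=\exp\Big(i\lambda\sum_l\sin2\theta_l\,X_l\Big)+O(n^2\lambda^2),$$
$$S_\pm=\exp\Big(\mp2i\gamma\sum_l\sin^2\theta_l\,\Pi_l\Big)+O(n^2\gamma^2),$$
$$S_+S_-=\exp(4i\gamma^2Z)+O(n^3\gamma^3),$$

where

$$Z=\sum_l\sin^3\theta_l\cos\theta_l\,\Pi_l+\sum_{l<l'}\sin^2\theta_l\,\sin2\theta_{l'}\,\Pi_l\Pi_{l'} .$$

*Gates.* Choose one row of the table. For each of the $Q_2$ values of $\omega$, apply the indicated block $\lfloor 2t\,b(\omega)/(Q_2\kappa)\rfloor$ times.

| Gate | Block | Weight $b(\omega)$ | $\kappa$ |
|---|---|---|---|
| $e^{itX_i}$ | $S_0$ | $1+\sin2\theta_i$ | $\lambda$ |
| $e^{it\Pi_i}$ | $S_{\operatorname{sign}\cos2\theta_i}$ | $\lvert\cos2\theta_i\rvert$ | $\gamma$ |
| $e^{it\Pi_i\Pi_j}$ | $S_+S_-$ | $1-\sin2(\theta_i+\theta_j)$ | $\gamma^2$ |

Within each row the exponents commute. By discrete Fourier orthogonality, their weighted mean over $\omega$ is $i\kappa/2$ times the desired generator. For the last row, note that $\sin2(\theta_i+\theta_j)$ occurs in $Z$ only through the term $-\frac14\sin2(\theta_i+\theta_j)\Pi_i\Pi_j$.

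There are $O(1/\kappa)$ blocks, each with error $O(n^3\kappa\gamma)$. Rounding adds $O(Q_2n^2\kappa)$. Each gate therefore has error $O(n^5\gamma)$, up to a phase. Taking $\gamma$ to be a small multiple of $\varepsilon/(gn^5)$ implements the circuit with polynomially many reflections $I$.

*Finite polarizers and finite packets.* Take $M\ge m$ and $Y=QM^3$. Respecting the prescribed residues, leave gaps between $2Y$ and $2Y+Q$ between consecutive elements. Let $\xi_*$ lie $2Y$ beyond the last spin.

At each polarizer, including the mirror, put the omitted jump $J\in\mathrm{Sym}$ on its first vertex $\xi_0$. Its norm is $O(M^{-1/2})$. Now subtract the wave $\frac12J\sin(\theta|\xi-\xi_0|)$, with its amplitudes tapered linearly to zero over $Y$ edges. This wave passes freely through the cluster and cancels the inadmissible jump, up to the error from the taper.

For unit incoming amplitude, the corrected wave obeys

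$$\|(\Omega-e^{-i\theta})u\|^2\lesssim\frac n{MY},\qquad \|u\|^2_{\xi\le\xi_*}\lesssim nY .$$

For the second bound, the amplitudes are $O(1)$ between clusters and $O(M)$ inside them.

Let $h(t)$ be a smooth bump of height $O(w^{-1/2})$ supported in $(0,w)$, normalized on the half-integers. At step $t$, multiply $e^{-i\theta t}u$ by $h(t)$ for $\xi\le\xi_*$. For $\xi>\xi_*$, multiply its incoming and outgoing parts by $h(t+\xi-\xi_*)$ and $h(t-\xi+\xi_*)$, respectively.

At $t=0$ this is purely incoming, and at $t=w$ it is purely outgoing, with $S$ applied. The defects of the $w$ steps sum to

$$O\Big(\sqrt{nY/w}+\sqrt{nw/(MY)}\Big).$$

With $w=\lceil Y\sqrt M\rceil$, this is $O(\sqrt n\,M^{-1/4})$. A polynomial $M$ makes it smaller than $\varepsilon/I$, which proves the proposition. ∎

## IV. Slow electrons at fixed interaction

*Static and mobile orbitals.* Put $\mu=\pi/W$. For $\alpha\in\mu\mathbb Z$, define

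$$|\alpha,x\rangle=W^{-1/2}\sum_{r_1-r_2=x}e^{i(\pi/2-\alpha)(r_1+r_2)}|r\rangle .$$

Hopping maps this orbital to $-2\sin\alpha\,(|\alpha,x+1\rangle+|\alpha,x-1\rangle)$. Electrons with $\alpha=0$ therefore do not move, and they will be the static spins. Mobile electrons have $\alpha=\mu$. At wave number $k$, their energy and velocity are

$$E=-2\tau\cos k,\qquad v=2\tau\sin k,\qquad \tau=2\sin\mu\ge4/W.$$

Fix a smooth even bump supported in $[-\frac12,\frac12]$. Let $F$ be its dilation by $\ell$, normalized on $\mathbb Z$. For an even integer $d\ge10\ell$, place static electron $j$ in $|0,d\xi_j\rangle$. Represent a walker at the edge midpoint $\xi$ by the packet

$$F(x-d\xi)\,e^{\pm ik(x-d\xi)}$$

in the band $\alpha=\mu$. One step of the walk will take time $d/v$.

Taylor's formula shows that a rigidly moving packet solves the free Schrödinger equation with a residual of norm $O(\tau/\ell^2)$. Its error per step is therefore

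$$O\big(\tau d/(v\ell^2)\big).\tag{4}$$

*Reduction to one collision.* The initial determinant contains the static electrons with spins $\mathbf s_0$ and all $I$ incoming packets. The $i$th packet is displaced to the right by $4w(i-1)$ edges. We take $T=4wId/v$.

During its $w$ steps of reflection, a packet stays to the left of $\xi_*+2w$. Meanwhile all other mobile electrons are beyond $\xi_*+3w$, and all have spin $\uparrow$.

We use Duhamel's bound. The error of a trial trajectory is at most the time integral of its residual $(H-i\partial_t)\Psi$, plus the norms of its jumps.

Hopping acts on a product of creation operators by the Leibniz rule. So does $D$, provided no site is shared by opposite spins from different factors. With $N$ electrons in total, a pair creation operator with wave function $\psi$ has norm $O(N\|\psi\|)$.

It thus suffices to treat one packet crossing one vertex, and to sum over edges, directions and pair spin states. This multiplies errors by a factor $\mathrm{poly}(g,1/\varepsilon)$ that is independent of $W,k,\ell,d$. Triplets do not interact and are transmitted. We must show that singlets are reflected with amplitude $-1$. The free propagation phase is then common to all branches of a step.

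*The two-electron problem.* Work first with $\Lambda=\infty$, and put the static electron at zero. Expand the symmetric spatial wave function in $|\alpha,x\rangle|\mu-\alpha,x'\rangle$, with $\alpha=0,\mu,\dots,\pi-\mu$. At total longitudinal momentum $K$, write its components as $e^{iKx'}u_\alpha(y)$, where $y=x-x'$.

This gives $W$ chains $H_\alpha$, with hopping amplitudes

$$t_\alpha=2\sin\alpha+2\sin(\mu-\alpha)e^{-iK}.$$

The interaction adds $(U/W)\,\delta_{y0}\sum_{\alpha'} u_{\alpha'}(0)$ to each chain equation. We remove the phases of the $t_\alpha$ by a gauge transformation that leaves $y=0$ unchanged. Direct calculation gives

$$|t_\alpha|^2=\tau^2+8\sin\alpha\,\sin(\alpha-\mu)\,(\cos\mu-\cos K).\tag{5}$$

The incoming state occupies the chains $\mu$ and $0$, with $u_0(y)=u_\mu(-y)$. Its distribution in $K$ is uniform, because the static electron occupies a single diagonal.

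Choose

$$\ell=v^{-3},\qquad \zeta=v^{1/2},\qquad d=2\lceil200v^{-4}\rceil,$$

with $(W^2+W/U_0)v^{1/8}\ll1$. Discard the momenta with $|\cos\mu-\cos K|<\zeta$. They have measure $O(\sqrt\zeta)$, so this costs $O(\zeta^{1/4})$ in norm.

For $\alpha\ne0,\mu$, choose $|\lambda_\alpha|\le1$ with $\lambda_\alpha+\lambda_\alpha^{-1}=-E/|t_\alpha|$, taking $\lambda_\alpha=0$ if $t_\alpha=0$. Then

$$(H_\alpha-E)\lambda_\alpha^{|y|}=\sigma_\alpha\delta_{y0},\qquad |\sigma_\alpha|^2=|E^2-4|t_\alpha|^2|.$$

For these chains $\sin\alpha\sin(\alpha-\mu)\ge\tau^2/4$. Equation (5) consequently gives

$$|\sigma_\alpha|^2\ge8\tau^2\zeta-v^2\ge\zeta/W^2 .$$

A stationary solution is

$$u_\mu=e^{iky}+\rho e^{ik|y|},\qquad u_0(y)=u_\mu(-y),\qquad u_\alpha=c_\alpha\lambda_\alpha^{|y|},$$

where the equations at $y=0$ fix

$$c_\alpha=-\frac{iv\rho}{\sigma_\alpha},\qquad \rho=-\Big[1-\frac{iv}2\Big(\frac WU+\sum_{\alpha\ne0,\mu}\frac1{\sigma_\alpha}\Big)\Big]^{-1}.$$

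Uniformly for $|U|\ge U_0$, we obtain

$$|1+\rho|\lesssim vW/U_0+W^2v^{3/4},\qquad \|c\|\lesssim W^{3/2}v^{3/4}.\tag{6}$$

*Packets.* For $|t|\le\ell/v$, use the trial solution

$$u_\mu=e^{-iEt}\big[F(y-vt)e^{iky}+\rho F(|y|-vt)e^{ik|y|}\big],\tag{7}$$
$$u_\alpha=e^{-iEt}c_\alpha\lambda_\alpha^{|y|}F(-vt)\,(1-v|y|/\ell)_+\qquad(\alpha\ne0,\mu),$$

again with $u_0(y)=u_\mu(-y)$. It starts as the incoming packet. It ends as a reflected packet of amplitude $\rho$ and a transmitted one of amplitude $1+\rho$.

The leading contact terms cancel by construction. The remaining residuals, integrated over time, are:

- the dispersion error (4), which is $O(v)$;
- derivatives of $F$ at contact, contributing $O(\tau/(v\sqrt\ell))=O(v^{1/2})$;
- the time derivative and spatial cutoff of the other chains, contributing $O(\|c\|/\sqrt v)$.

Together with (6) and the discarded momenta, this proves that the exact singlet evolution differs from reflection with amplitude $-1$ by

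$$O\big((W^2+W/U_0)\,v^{1/8}\big).\tag{8}$$

*Locality.* Expand the exact two-electron evolution in the hopping, whose norm is at most $8$, in the interaction picture of $UD$. During the collision time $2\ell/v$, terms with at least $100\ell/v$ hops have total norm at most

$$\sum_{j\ge100\ell/v}\frac{(16\ell/v)^j}{j!}=O(e^{-\ell/v}),$$

independently of $U$. We may therefore restrict both electrons to distance less than $d/2$ from the vertex, with an exponentially small residual.

The restricted trajectory meets no other electron and fits on the finite torus. The reduction to one collision applies, and an inverse-polynomial $v$ makes the total error as small as required. Both $T$ and the occupied length are polynomial.

In the ideal final state, the mobile electrons occupy disjoint outgoing $\uparrow$ orbitals and the static spins are in $\mathbf s_I$. The output electron is spread uniformly over its $W$ sites. Running the construction with state error a small multiple of $\varepsilon/W$ proves both assertions in (a). ∎

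## V. Tori of fixed aspect ratio

When $\Lambda=W$, fast scattered electrons can circle the torus during one slow collision. The locality argument no longer applies. We replace it by spectral averaging, in the following form of a standard principle [15].

**Lemma.** *If $f(t)\in\operatorname{ran}D$ is piecewise continuous, compactly supported and independent of $U$, then*

$$\int_{\mathbb R}dU\,\Big\|\int e^{iHt}f(t)\,dt\Big\|^2\le2\pi\int\|f(t)\|^2dt .\tag{9}$$

*Proof.* Let $\operatorname{Im}z>0$. On $\operatorname{ran}D$, the resolvent identity gives

$$D^{1/2}(H-z)^{-1}D^{1/2}=(U+B^{-1})^{-1},$$

where $B$ is the left side at $U=0$ and $\operatorname{Im}B>0$. By contour integration, its imaginary part integrates over $U$ to $\pi$ times the identity.

Take the expectation in $\int e^{it\operatorname{Re}z}D^{-1/2}f(t)\,dt$ and integrate over $\operatorname{Re}z$. Let $\operatorname{Im}z\downarrow0$, and use Fatou's lemma, Plancherel's identity and $D\ge1$ on its range. ∎

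For a residual $f_0+Uf_1$ with both terms in $\operatorname{ran}D$, Cauchy–Schwarz and (9) bound the mean squared error, with the weight in (b), by $2\int(\|f_0\|^2+\|f_1\|^2)\,dt$.

*Scales.* Now choose

$$k=W^{-1/3},\quad \ell=W^{5/12},\quad d=2\lceil5\ell\rceil,\quad \eta=W^{-3/2},\quad \zeta=W^{-1/36}.$$

Then $v\asymp W^{-4/3}$, and a collision lasts $t_c\asymp W^{7/4}$.

Displace each static electron by an independent uniform integer in $[0,W^{1/4}]$. This is the only randomness in the algorithm. It changes a reflected packet by $O(kW^{1/4})=O(W^{-1/12})$. The dispersion error (4) has the same bound.

During each collision, retain only the arc of momenta with $\cos\mu-\cos K\ge\zeta$, and restore the full packet afterwards. This costs $O(W^{-1/144})$.

*Counting levels.* Both $K$ and the first electron's momentum $k_1$ lie in $2\mu\mathbb Z$. Put $\beta=\alpha-\mu/2$ and $q=k_1-K/2$. The free levels are $-4e$, where

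$$e=2\sin\tfrac\mu2\cos\tfrac K2\cos\beta\cos q-2\cos\tfrac\mu2\sin\tfrac K2\sin\beta\sin q .$$

For $\alpha\ne0,\mu$, we have $q\in\mu\mathbb Z$ and $\beta\in\mu(\mathbb Z+\frac12)\cap[\frac{3\mu}2,\pi-\frac{3\mu}2]$. Let $\mathcal N(\Delta)$ count these levels with $|e-\sin\mu\cos k|\le\Delta$. We claim

$$\mathcal N(\Delta)\lesssim W^2\Delta\,\zeta^{-3/2}\log W\qquad(\Delta\ge\eta).\tag{10}$$

Every counted pair satisfies $|\sin\beta\sin q|\lesssim(\Delta+\mu)/\sqrt\zeta$. Fix a small constant $c$. If $\Delta>c\zeta\mu$, each $\beta$ admits $O(1+W\Delta\zeta^{-3/2}/\sin\beta)$ values of $q$. Summing proves (10).

Suppose instead that $\Delta\le c\zeta\mu$. At least one variable, call it $\vartheta$, has $|\sin\vartheta|\lesssim\mu^{1/2}\zeta^{-1/4}$. There are $O(W^{1/2}\zeta^{-1/4})$ such values. With $\vartheta$ fixed, $e$ is a sinusoid in the other variable, with squared amplitude

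$$\sin^2\mu+2\big(\sin^2\vartheta-\sin^2\tfrac\mu2\big)(\cos\mu-\cos K).$$

On both grids, $|\sin^2\vartheta-\sin^2\frac\mu2|\gtrsim\sin^2\vartheta+\mu^2$. Within the counting window, $|e^2-\sin^2\mu|\lesssim(c\zeta+k^2)\mu^2$, and $k^2\ll\zeta$.

Hence either the window is empty or the slope throughout it is $\gtrsim\sqrt\zeta\,(|\sin\vartheta|+\mu)$. The number of grid points for this $\vartheta$ is therefore

$$O\Big(1+\frac{W\Delta}{\sqrt\zeta\,(|\sin\vartheta|+\mu)}\Big).$$

Summing, and using $W^{1/2}\le W^2\Delta$, proves (10).

Dyadic summation now gives

$$\frac1{W^2}\sum_{\text{levels}}\frac1{|-4e-E-i\eta|}\lesssim\Gamma,\qquad \Gamma=W^{1/24}\log^2W .\tag{11}$$

*A trial solution independent of $U$.* In the chains $0$ and $\mu$, take (7) with $\rho=-1$. This main wave vanishes at contact. Apart from dispersion, its residual is $a(t)\delta_{y0}$, with

$$a(t)=\tau e^{-iEt}\big[F(1-vt)e^{ik}-F(-1-vt)e^{-ik}\big].$$

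We have $|a|^2\lesssim v^2/\ell\asymp W^{-37/12}$. The envelope of $a$ varies on the time scale $t_c\gg1/\eta$ and vanishes at both ends of the collision.

In the other chains put

$$\chi_\alpha=a(t)\,(H_\alpha-E-i\eta)^{-1}\delta_{y0}.$$

By (11),

$$\|\chi\|^2\lesssim(v^2/\ell)\,W\Gamma/\eta\asymp\Gamma W^{-7/12}.$$

The damping and the derivative of the envelope give an integrated residual $O(t_c\eta\,\Gamma^{1/2}W^{-7/24})=O(W^{-1/48}\log W)$.

What remains is the same in all $W$ chains. It equals $a(t)(1+UJ_K)\delta_{y0}$, where $|J_K|\lesssim\Gamma$ by (11). A contact vector that is equal in all chains lies in $\operatorname{ran}D$. Its contribution to the mean squared error is therefore, by (9),

$$\lesssim t_c\,(v^2/\ell)\,W\,(1+\Gamma^2)\lesssim\Gamma^2W^{-1/3}.$$

*Contact with the other electrons.* Let $\psi^\dagger$ create the full trial pair, and let $\Phi$ be the state of the remaining electrons, so that $D\Phi=0$. The additional residual is $UC$, where

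$$C=D\psi^\dagger\Phi-(D\psi)^\dagger\Phi\in\operatorname{ran}D .$$

Commuting $D$ through $\psi^\dagger$ gives

$$\|C\|^2\lesssim N^2\sum_{r,r'}|\psi(r,r')|^2\big(\varrho(r)+\varrho(r')\big),$$

with $\varrho$ the density of $\Phi$. Each other static electron contributes $O(1/W)$ on its own diagonal. Each other mobile electron contributes $O(1/(W\ell))$ on its support. All of them are at distance at least $9\ell$.

Restricting $K$ to an arc gives the main wave an amplitude tail $O(1/|x'|)$. Its probability on any one of these distant diagonals is $O(\ell^{-2})$, and its total probability beyond $9\ell$ is $O(1/\ell)$.

For $\chi$, we average over the displacements of the other static electrons, on which $\chi$ does not depend. Each then has mean density $O(W^{-5/4})$. Altogether,

$$\mathbb E\int\|C\|^2dt\lesssim\mathrm{poly}(N)\,t_c\Big(\frac1{W\ell^2}+\Gamma W^{-7/12}W^{-5/4}\Big)\lesssim\mathrm{poly}(N)\,\Gamma W^{-1/12}.$$

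Apply (9) once more. Then add the errors of all collisions by the triangle inequality in $L^2$ of the displacements and of $U$. Beyond the error of the proposition, the root mean square state error is

$$\mathrm{poly}(g,1/\varepsilon)\,W^{-1/144}.$$

The construction occupies $\mathrm{poly}(g,1/\varepsilon)\,W^{5/12}$ diagonals. For sufficiently large polynomial $W$ it fits on the torus, and the error is below the required bound. This proves (b). ∎

## VI. Conclusions

The paradigmatic special-purpose simulator of Ref. [1] has the full power of a quantum computer. Its dynamics admits no general efficient classical simulation unless BPP = BQP, at any nonzero repulsion or attraction. The program does not even require the value of $U$ to be calibrated.

The result concerns worst-case, noiseless dynamics of a dilute gas. The initial orbitals are extended and the polynomials have high degree, so it is not an experimental proposal. It makes no claim about ground states or about initial states of definite site occupation.

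Two geometric questions remain open. At fixed aspect ratio we have proved universality for most couplings, rather than for each one. We have also wrapped the lattice along its diagonals. On an axis-aligned torus, exchanging one momentum component between two electrons produces an additional degenerate channel, which the present proof does not control.
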